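\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{Principal blocks of Hopf algebras, coradical gradings and representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite dimensional complex Hopf algebra and $Q$ a Hopf quotient of $H$ containing the principal block. We prove that if $Q$ is a cocycle deformation of a coradically graded Hopf algebra, then so is $H$. No hypothesis is made on the other blocks. In particular the coradical of $H$ is a Hopf subalgebra as soon as $Q$ is pointed with abelian group of grouplikes. Moreover, if $Q$ is coradically graded then $H$ and $Q$ have the same representation type.
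\end{abstract}

\section{Introduction}

Let $H$ be a finite dimensional Hopf algebra over $\C$. Its principal block is the block of the trivial module. We consider the problem of describing $H$ when only this block is known. The first answer is the theorem of Larson and Radford \cite{lr1,lr2}: if the principal block is $\C$, then $H$ is cosemisimple. Montgomery \cite{mo} recovers $H^*$ as a crossed product over the dual of the principal block, provided that every simple $H$-module is one-dimensional. Li \cite{li} studies this decomposition when the Jacobson radical of $H$ is a Hopf ideal. In both works the hypothesis concerns all the blocks. The same is true of the classifications by representation type in \cite{ll,yu}.

Such a hypothesis does not pass from the principal block to $H$. For instance, let $q$ have order $n\geq 2$, let $m\geq 2$, and consider Radford's Hopf algebra with relations
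$$g^{nm}=1,\qquad gx=qxg,\qquad x^n=1-g^n .$$
Its principal block is a Taft algebra, while the other blocks are algebras of $n\times n$ matrices. We will show that a property of the \emph{coalgebra} is inherited instead.

Call a Hopf quotient $Q$ of $H$ \emph{principal} if the projective cover of the trivial $H$-module is a $Q$-module. There are two main sources of examples. If the simple modules of the principal block are one-dimensional, this block is itself a principal quotient. If $K$ is a semisimple normal Hopf subalgebra, then $H/HK^+$ is a principal quotient. Recall that a graded Hopf algebra is \emph{coradically graded} if its degree filtration is the coradical filtration. It is then a bosonization $R\# Q_0$ with $Q_0$ semisimple, and $R$ is called its diagram. Every bosonization of a finite dimensional Nichols algebra over a semisimple Hopf algebra is of this kind, in particular the half-quantum groups ${\sf u}_q^+(\mathfrak g)$.

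Our main result is Theorem \ref{main}: \emph{if $R\# Q_0$ is a principal quotient of $H$, then $H$ is a cocycle deformation of $R\# H_0$ for a semisimple Hopf algebra $H_0$.} Together with results of Angiono and Garc\'\i a Iglesias \cite{an,agi}, this shows that the coradical of $H$ is a Hopf subalgebra whenever $H$ has a principal quotient which is pointed with abelian group. To our knowledge this was not known even for the quotients ${\sf u}_q^+(\mathfrak g)$ and ${\sf u}_q(\mathfrak g)$. We do not settle the problem for an arbitrary principal block: the proof needs a grading on a cocycle deformation of $Q$.

The proof lifts this grading to $H$. The coinvariants of $H\to Q$ form a separable algebra, which carries an invariant functional by the trace argument of Larson and Radford. We use the functional to average the Euler derivation of $Q$. This is the transfer of group cohomology, in the spirit of the rigidity theorems of \c{S}tefan \cite{st} and Etingof, Nikshych and Ostrik \cite{eno}. The main point is that averaging does not change the leading term of the derivation. A theorem of Skryabin \cite{sk} then shows that the resulting grading has no negative degrees. The representation type is considered in the last section.

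All algebras, modules and comodules are finite dimensional over $\C$. We write $\Delta x=x_1\ot x_2$, and $S$ is the antipode. We use freely that semisimplicity, cosemisimplicity and $S^2=1$ are equivalent \cite{lr1,lr2}.

\section{Separable algebras from principal quotients}

\begin{pro}\label{factor}
A Hopf quotient $\pi:H\to Q$ is principal if and only if $\ker\pi=H(1-e)$ for a central idempotent $e$. In this case
\begin{equation}\label{coinv}
e_1\ot\pi(e_2)=e\ot 1,\qquad \pi(e_1)\ot e_2=1\ot e .
\end{equation}
\end{pro}
{\bf Proof}: Assume that the projective cover $P$ of $\C$ is a $Q$-module. Each $Q$-module $Y$ is a quotient of the $Q$-module $P\ot Y$, which is projective over $H$. Dually, $Y$ embeds in a $Q$-module which is injective over $H$. So the $Q$-modules are closed under projective covers and injective hulls, and $Q$ is a product of blocks. The converse is clear.

Let $M$ be an $H$-module and $Y$ a $Q$-module. If $eM=M$, then $M\ot Y$ is a $Q$-module. If $eM=0$, adjunction shows that $M\ot Y$ receives no nonzero map from a $Q$-module. Hence $e$ acts on $M\ot Y$ as $e\ot 1$. This is the first formula, and the second is symmetric.
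\vskip3mm

From now on $\pi:H\to Q$ is principal. Put
$$K=\{x\in H\mid x_1\ot\pi(x_2)=x\ot 1\}.$$
This is a left coideal subalgebra, stable under $S^2$ and under the adjoint action $h\triangleright x=h_1xS(h_2)$. It is therefore an algebra in the category of Yetter--Drinfeld modules over $H$. Recall that a separability element of $K$ is a tensor $s=s'\ot s''$, with summation understood, such that $ks=sk$ for all $k\in K$ and $s's''=1$. For the first part of the next result compare \cite{cks}.

\begin{pro}\label{K}
The algebra $K$ has a separability element which is coinvariant for the left coaction of $H$. There is a morphism of Yetter--Drinfeld modules $\lambda:K\to\C$ with $\lambda(1)=1$.
\end{pro}
{\bf Proof}: By (\ref{coinv}), $e$ lies in $K$ and in the right coideal $S^{-1}(K)$. Hence $s=S(e_1)\ot e_2$ belongs to $K\ot K$. It is coinvariant and its product is $\ep(e)=1$. For $k\in K$ we have $\pi(k)=\ep(k)$, so $ek=\ep(k)e$. Since $\Delta k\in H\ot K$, we obtain
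$$sk=k_1S\big((ek_2)_1\big)\ot (ek_2)_2=ks .$$
In particular $K$ is semisimple.

The map $S^2$ is an isomorphism of Yetter--Drinfeld modules $K\to K^{**}$. Multiplication gives a morphism $K\to K\ot K^*$, sending $k$ to the left multiplication $\ell_k$. Composing with $S^2$ and the evaluation, we see that $k\mapsto\Tr(S^2\ell_k|_K)$ is a morphism $K\to\C$.

It remains to show that $\Tr(S^2|_K)\neq0$. The automorphism $S^2$ has finite order \cite{ra1}. On a simple factor of $K$ which it preserves, it is conjugation by a matrix $v$ of finite order, so its trace there is $|\Tr v|^2\geq0$. The other factors do not contribute, and the factor $\C e$ contributes $1$.
\vskip3mm

We need some vocabulary concerning derivations. Let $\Lambda$ be an algebra with radical $\mathfrak r$, and let $\hbar^2=0$. A derivation $\theta$ gives a self-extension $\theta_M$ of each module $M$, namely $M[\hbar]$ with $x$ acting as $x+\hbar\theta(x)$. In this way $HH^1(\Lambda)$ is the group of extensions of the identity functor by itself. We call its elements \emph{classes} on the module category. Extensions are added by Baer sum, and composition with a morphism means pull-back or push-out.

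\vskip2mm\noindent
{\bf Definition}: A class is \emph{Eulerian} if it is represented by a derivation which preserves $\mathfrak r$ and acts on $\mathfrak r^i/\mathfrak r^{i+1}$ as multiplication by $i$, for all $i\geq0$.
\vskip2mm

Subtracting the inner derivation of an element of $\mathfrak r$, we can make such a representative vanish on a given maximal semisimple subalgebra. It then passes to full corners and to matrix algebras. Hence the notion depends only on the module category. We call a graded algebra \emph{radically graded} if $\mathfrak r^i=\Lambda_{\geq i}$ for all $i\geq 0$. In this case the Eulerian classes are represented by the derivations $N+(\mbox{terms of positive degree})$, where $N$ is the Euler derivation, $N(x)=ix$ for $x\in\Lambda_i$.

In the rest of this section $L$ is a graded Hopf algebra which is radically graded, and $\xi$ is the class of its Euler derivation. Notice that $\xi_{Y\ot Y'}=\xi_Y\ot Y'+Y\ot\xi_{Y'}$. Let $K$ be any $L$-module algebra with an invariant separability element, and let ${\cal T}$ be the category of left $K$-modules in ${\rm mod}\,L$. The category ${\rm mod}\,L$ acts on ${\cal T}$ on the right.

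\begin{pro}\label{euler}
\begin{itemize}
\item[(a)] There is an Eulerian class $\partial$ on ${\cal T}$ such that $\partial_{M\ot Y}=\partial_M\ot Y+M\ot\xi_Y$, naturally in $M$ and $Y$.
\item[(b)] The algebra $K$ is Morita equivalent in ${\rm mod}\,L$ to a semisimple algebra $B$ on which $L_{>0}$ acts by zero.
\end{itemize}
\end{pro}
{\bf Proof}: We have ${\cal T}={\rm mod}\,\Lambda$ for the smash product $\Lambda=K\# L$, and $\Lambda$ acts on $M\ot Y$ through $\rho=1\ot\Delta:\Lambda\to\Lambda\ot L$. For $a\in L$ put
$$\eta(a)=(a_1\cdot s')\,(N(a_2)\cdot s'')\in K .$$
Since $N$ is a derivation and a coderivation, the invariance of $s$ and the equality $ks=sk$ give respectively
$$\eta(ab)=\eta(a)\ep(b)+a\cdot\eta(b),\qquad
(a_1\cdot k)\,\eta(a_2)=\eta(a_1)(a_2\cdot k)+N(a)\cdot k .$$
These two identities say that
$$\partial(ka)=k\big(N(a)+\eta(a_1)a_2\big)$$
defines a derivation of $\Lambda$. It satisfies $\rho\partial=(\partial\ot1+1\ot N)\rho$, which is the formula in (a).

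The map $\eta$ vanishes on $L_0$. So $\partial$ preserves the algebra filtration $K\# L_{\leq i}$ and acts by $i$ on its $i$-th quotient. Therefore $\partial$ is diagonalizable, and its eigenspaces $\Lambda_i$ identify $\Lambda$ with the associated graded algebra. The latter is generated in degrees $0$ and $1$, because $L$ is. Moreover $\Lambda_0=K\# L_0$ is semisimple by the Maschke theorem of \cite{cf}. Thus $\Lambda$ is radically graded with Euler derivation $\partial$, which proves (a).

The module $V=\Lambda/\Lambda_{>0}$ is free over $K$. It gives a Morita equivalence in ${\rm mod}\,L$ between $K$ and the semisimple algebra $B=\End_K(V)^{\rm op}$, equipped with the Miyashita--Ulbrich action
\begin{equation}\label{action}
(a\cdot f)(v)=a_2\,f\big(S^{-1}(a_1)v\big).
\end{equation}
This is the only action satisfying $x f(v)=(x_{(1)}\cdot f)(x_{(0)}v)$ for all $x\in\Lambda$, where $\rho(x)=x_{(0)}\ot x_{(1)}$. For $z\in\C^*$, the automorphism $z^{\partial}$ does not change the action of $\Lambda$ on $V$, and $\rho z^\partial=(z^\partial\ot z^N)\rho$. By uniqueness $z^N(a)\cdot f=a\cdot f$ for all $z$, so $L_{>0}$ acts by zero.
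\vskip3mm

Let $F:{\cal T}\to{\rm mod}\,L$ be the forgetful functor, $\iota:\C\to K$ the unit, and $\lambda:K\to\C$ an $L$-linear map with $\lambda(1)=1$. A class $\theta$ on ${\cal T}$ determines a class $\theta^\lambda$ on ${\rm mod}\,L$ by
$$\theta^\lambda_Y=(\lambda\ot Y)\circ F(\theta_{K\ot Y})\circ(\iota\ot Y).$$

\begin{pro}\label{average}
If $\theta$ is any Eulerian class on ${\cal T}$, then $\theta^\lambda$ is Eulerian.
\end{pro}
{\bf Proof}: By Proposition \ref{euler}(b) we may identify ${\cal T}$, as a module category, with ${\rm mod}\,\Gamma$ for $\Gamma=B\# L$. The algebra $\Gamma$ is radically graded by $\Gamma_i=B\# L_i$, and its coaction $\rho$ is homogeneous. Let $W$ be the $\Gamma$-module corresponding to $K$. The right adjoint $F$ of $W\ot-$ is then $\Hom_B(W,-)$ with the action (\ref{action}). Thus $\lambda$ becomes an invariant functional on $\End_B(W)$ with value $1$ at the identity.

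We first extend $\lambda$. Since $S^2=1$ on $L_0$, the regular trace form of $B$ is invariant, and its Casimir element is an invariant separability element. Hence $W$ is a direct summand of $B\ot W$ in ${\cal T}$, and $\End_B(W)$ is a direct summand of the $L$-module $\End_\C(W)$. So $\lambda$ extends to an invariant functional $f\mapsto\Tr(\phi f)$ on $\End_\C(W)$. Invariance means that $\phi a=S^{-2}(a)\phi$ for $a\in L$. Consequently $\phi$ preserves the filtration $L_{\geq i}W=\Gamma_{\geq i}W$. The functional
$$\mu:\Gamma\to\C,\qquad \mu(x)=\Tr(\phi\,x|_W)$$
therefore vanishes on $\Gamma_{>0}$, and $\mu(1)=1$.

Represent $\theta$ by a derivation $N+\sum_{j>0}\theta_j$ of $\Gamma$ which vanishes on $\Gamma_0$, with $\theta_j$ of degree $j$. In the extension $\theta_M$ the action of $B$ is not deformed. So $F(\theta_M)$ is $\Hom_B(W,M)[\hbar]$ with the action
$$a\cdot f=\big(a_2+\hbar\,\theta(a_2)\big)\,f\,S^{-1}(a_1).$$
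Take $M=W\ot Y$ and $f={\rm id}\ot y$, and apply $\lambda$. We find that $\theta^\lambda$ is the class of the derivation
$$\delta(a)=(\mu\ot1)\Big(\rho\big(\theta(a_2)\big)\,\big(S^{-1}(a_1)\ot1\big)\Big).$$
As $\mu$ is homogeneous of degree zero, $\theta_j$ contributes to $\delta$ a map of degree $j$. The contribution of $N$ is
$$\mu\big(N(a_2)S^{-1}(a_1)\big)\,a_3+\mu\big(a_2S^{-1}(a_1)\big)\,N(a_3).$$
The first term is zero because $N$ takes values in $L_{>0}$. The second is $N(a)$. Hence $\delta=N+(\mbox{terms of positive degree})$.

\section{Lifting the coradical grading}

Assume now that the principal quotient $Q$ is coradically graded, with Euler derivation $N$. The tensor category ${\cal C}$ of left $Q$-comodules is ${\rm mod}\,L$ for the radically graded Hopf algebra $L=(Q^*)^{\rm op}$. By Proposition \ref{K}, the preceding results apply to the algebra $K$ of coinvariants, viewed in ${\cal C}$.

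For a normalized Hopf $2$-cocycle $\tau$ on $Q$, the cocycle deformation $Q^\tau$ is the coalgebra $Q$ with product $\tau(x_1,y_1)x_2y_2\tau^{-1}(x_3,y_3)$. We write $H^\tau$ for the deformation of $H$ by $\tau\circ(\pi\ot\pi)$. By (\ref{coinv}), multiplication by $e$ on either side is the same in $H^\tau$ as in $H$. Hence $H^\tau\to Q^\tau$ is again a principal quotient.

Let $G$ be the linear algebraic group of pairs $(\varphi,\tau)$ where $\varphi:Q^\tau\to Q$ is a Hopf algebra isomorphism. This is the group of tensor autoequivalences of ${\cal C}$ which are the identity on underlying vector spaces and linear maps. Its Lie algebra consists of the pairs $(D,\sigma)$, where $D$ is a coderivation, $\sigma$ is a normalized Hochschild $2$-cocycle with values in $\C$, and
\begin{equation}\label{sym}
D(xy)+\sigma(x_1,y_1)x_2y_2-x_1y_1\sigma(x_2,y_2)=D(x)y+xD(y).
\end{equation}
We call such pairs \emph{symmetries}, for $Q$ as well as for $H$. A functional $f$ with $f(1)=0$ gives an \emph{inner} symmetry, with coderivation $\ad f(x)=f(x_1)x_2-x_1f(x_2)$ and cocycle $df(x,y)=f(x)\ep(y)+\ep(x)f(y)-f(xy)$.

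We say that a symmetry $(D',\sigma')$ of $Q$ \emph{lifts} if $H$ has a symmetry $(D,\sigma)$ with $\pi D=D'\pi$ and $\sigma=\sigma'\circ(\pi\ot\pi)$. Inner symmetries lift. The grading of $Q$ makes ${\rm Lie}\,G$ a graded Lie algebra, in which the cocycles have only components of degree $\leq0$.

\begin{pro}\label{lift}
There is a symmetry of $Q$ of the form $(N,0)+(\mbox{terms of negative degree})$ which lifts.
\end{pro}
{\bf Proof}: Let ${\cal D}$ be the category of left $H$-comodules and $\Res:{\cal D}\to{\cal C}$ the corestriction. Its right adjoint $\Ind=H\Box_Q-$ is exact and faithful, since $H^*$ is free over $Q^*$ \cite{nz}.

\vskip2mm\noindent
\emph{Step 1: averaging.} The functor $\Ind$ is a ${\cal D}$-bimodule functor. In particular
$$X\ot K\cong\Ind\Res X\cong K\ot X,$$
and the composite is $x\ot k\mapsto (x_{-1}\triangleright k)\ot x_0$. The unit of the adjunction is $i_X=X\ot\iota$. Put $r_X=X\ot\lambda$. Since $\lambda$ is invariant under the adjoint action, $r_X$ is also $\lambda\ot X$. Hence $i$ and $r$ are morphisms of bimodule functors, and $ri=1$.

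For a self-extension $\zeta$ of $\Res X$, put ${\rm tr}(\zeta)=r_X\circ\Ind(\zeta)\circ i_X$. This functor between categories of extensions commutes coherently with Baer sums. By the above, it also commutes coherently with tensoring on either side by objects of ${\cal D}$. Thus the natural extension $\tilde\xi_X={\rm tr}(\xi_{\Res X})$ inherits from $\xi$ natural and associative isomorphisms
$$\tilde\xi_{X\ot X'}\cong\tilde\xi_X\ot X'+X\ot\tilde\xi_{X'} .$$
Represent $\tilde\xi$ by a coderivation $D$ of $H$. On underlying spaces these isomorphisms are given by $\ep\ot\ep+\hbar\sigma$ for some $\sigma\in(H\ot H)^*$. Their associativity says that $\sigma$ is a cocycle, which we normalize, and their colinearity is (\ref{sym}). So $(D,\sigma)$ is a symmetry of $H$.

\vskip2mm\noindent
\emph{Step 2: descent to $Q$.} Inflation $H^2(Q,\C)\to H^2(H,\C)$ is bijective, because $Q$ is a direct factor of $H$. After adding an inner symmetry we may assume that $\sigma=\sigma'\circ(\pi\ot\pi)$. Let $I=\ker\pi$. Formula (\ref{sym}) gives $\pi D(I^2)=0$, and $I^2=I$. Hence $\pi D=D'\pi$ for a symmetry $(D',\sigma')$ of $Q$, which lifts by construction. The class $\xi'$ of $D'$ on ${\cal C}$ satisfies
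\begin{equation}\label{res}
\Res(\tilde\xi_X)=\xi'_{\Res X}\quad\mbox{naturally in }X.
\end{equation}
This property determines $\xi'$. Indeed $H=He\oplus I$ as a $Q$-bicomodule by (\ref{coinv}), so the identity functor of ${\cal C}$ is a direct summand of $\Res\Ind$.

\vskip2mm\noindent
\emph{Step 3: the class $\xi'$ is Eulerian.} By \cite[Proposition 6.1]{bn}, $K=\Ind\C$ is a commutative algebra in the center of ${\cal D}$, and ${\cal C}$ is the tensor category of right $K$-modules in ${\cal D}$, with $\Res X=X\ot K$. The half-braiding makes each of these modules a bimodule, and identifies ${\cal C}$ with the category of left modules as well.

Let ${\cal T}$ be the category of all $K$-bimodules in ${\cal D}$. The category ${\cal C}$ acts on both sides of ${\cal T}$ by $\ot_K$. As a right module category, ${\cal T}$ is the category of left $\Res K$-modules in ${\cal C}$. Here the forgetful functor $F$ forgets the left action, and the regular module is $E=K\ot K$. As a left module category, ${\cal T}$ is the category of right $\Res K$-modules in ${\cal C}$. We apply the mirror image of Proposition \ref{euler}(a) to this second description. It gives an Eulerian class $\theta$ on ${\cal T}$ such that
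\begin{equation}\label{leib}
\xi_Y\ot_KE=\theta_{Y\ot_KE}-Y\ot_K\theta_E\quad\mbox{naturally in }Y.
\end{equation}

We have $\Res\Ind Y=Y\ot K=F(Y\ot_KE)$. So $\Res(\tilde\xi_X)$ is obtained from the left side of (\ref{leib}), with $Y=\Res X$, by applying $F$ and composing with $\Res i_X$ and $\Res r_X$. We perform the same operations on the two terms of the right side.

For the last term, $F(\Res X\ot_KM)=X\ot F(M)$ naturally in $M$. The result is therefore the tensor product of $\Res X$ with $\lambda\circ F(\theta_E)\circ\iota$. The latter is a self-extension of the trivial $Q$-comodule. It splits, since $Q$ has no nonzero primitive element.

For the first term, the half-braiding gives a natural isomorphism of bimodules
$$\Res X\ot_KE\cong K\ot X\ot K\cong E\ot_K\Res X .$$
By Step 1 it turns $\Res i_X$ and $\Res r_X$ into $\iota\ot\Res X$ and $\lambda\ot\Res X$. The result is therefore $\theta^\lambda_{\Res X}$.

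Thus $\theta^\lambda$ has property (\ref{res}), and $\xi'=\theta^\lambda$. This class is Eulerian by Proposition \ref{average}.

\vskip2mm\noindent
\emph{Step 4: the cocycle.} Derivations of positive degree of $L$ correspond to coderivations of negative degree of $Q$. By Step 3, after adding an inner symmetry we have $D'=N+(\mbox{terms of negative degree})$. The component of degree zero of $(D',\sigma')$ is then $(N,\sigma'_0)$, where $\sigma'_0$ is a cocycle of the semisimple algebra $Q_0$. So $\sigma_0'=df$ with $f\in Q_0^*$ and $f(1)=0$. Both $(0,df)$ and $(\ad f,df)$ are symmetries, hence $\ad f$ is a derivation as well as a coderivation. It is enough to prove that $\ad f=0$, for then we can subtract the inner symmetry $(0,df)$.

The automorphism group of $Q_0$ is finite \cite{ra2}, so $\ad f$ vanishes on $Q_0$. This means that $f$ acts on each simple comodule $Y$ by a scalar $f_Y$. Write $Q=R\# Q_0$. Let $X\subset R$ be a simple $Q_0$-subcomodule and let $C_Y\subset Q_0$ be the coefficient space of $Y$. As a derivation, $\ad f$ acts on $X\# C_Y$ by $f_X$. By its definition, its eigenvalues there are the numbers $f_Z-f_Y$ for the simple summands $Z$ of $X\ot Y$. Hence the finite set $\{f_Y\}$ is stable under adding $f_X$. This forces $f_X=0$, and $\ad f=0$.

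\begin{pro}\label{twist}
There is $(\varphi,\tau)\in G$, with $\tau=\ep\ot\ep$ on $Q_0\ot Q_0$, such that $H^\tau$ is a $\mathbb{Z}$-graded Hopf algebra and $\varphi\pi:H^\tau\to Q$ is homogeneous for a positive multiple of the grading of $Q$.
\end{pro}
{\bf Proof}: Let $x\in{\rm Lie}\,G$ be given by Proposition \ref{lift}, and write $N$ for $(N,0)$. The part of negative degree of ${\rm Lie}\,G$ is the Lie algebra of a unipotent subgroup, and bracketing with $N$ is invertible on it. Removing the terms of $x$ of degree $-1,-2,\dots$ one after the other, we find $g=(\varphi,\tau)$ in this subgroup with ${\rm Ad}(g)x=N$. The cocycles of this subgroup are trivial on $Q_0\ot Q_0$.

The group $G$ acts functorially on Hopf algebras equipped with a map to $Q$, by $g(H,\pi)=(H^\tau,\varphi\pi)$. A symmetry $x$ lifts exactly when, over $\C[\hbar]$, the pair $(1+\hbar x)(H,\pi)$ is isomorphic to $(H,\pi)$ by a map reducing to the identity. Applying $g$, we see that $N$ lifts to $g(H,\pi)$. So $H^\tau$ has a map $D$, both a derivation and a coderivation, with $\varphi\pi D=N\varphi\pi$.

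The generalized eigenspaces of $D$ grade the Hopf algebra $H^\tau$ by $\C$. Compose the degree with a $\mathbb{Q}$-linear projection $\C\to\mathbb{Q}$ and clear denominators.
\vskip3mm

This grading could a priori have negative degrees in the blocks outside $Q$. To exclude them we use Skryabin's theorem \cite[Theorem 6.1]{sk}: a right coideal subalgebra of a finite dimensional Hopf algebra has no nonzero proper right ideal which is a right coideal.

\begin{pro}\label{positive}
Let $H$ be a $\mathbb{Z}$-graded Hopf algebra with a graded principal quotient $Q$. If $Q_{<0}=0$ and $Q_0$ is semisimple, then $H_{<0}=0$ and $H_0$ is semisimple.
\end{pro}
{\bf Proof}: Identify the graded algebra $Q$ with $He$, and let $t$ be the idempotent integral of $Q_0$. The projective module $P=Ht=Qt$ lies in degrees $\geq0$, and $P_0=\C t$. Consequently, if a graded module $M$ lies in degrees $\leq0$, then $tM_0$ consists of $H$-invariants.

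Let $X$ be a simple $H$-module. It is gradable \cite{gg}, and we choose its grading with highest degree $0$. Consider $H^*$ as a graded $H$-module algebra, with $(h\cdot f)(y)=f(yh)$ and with $(H_{-n})^*$ in degree $n$. Let $A$ be its largest graded submodule lying in degrees $\leq0$. It contains $\ep$ and $AA$, so it is a right coideal subalgebra. A nonzero functional on $X_0$ gives a homogeneous embedding $X\to H^*$, whose image lies in $A$. By Skryabin's theorem $XA=A$.

Thus $M=X\ot A$ maps onto $A$, which contains the invariant $\ep$. Hence $tM_0\neq0$. Since $M$ lies in degrees $\leq0$, it has a nonzero invariant of degree $0$. This invariant gives a homogeneous embedding of a dual of $X$ into $A$. So $X$ lies in degrees $\geq0$, that is $X=X_0$.

It follows that $H/{\rm rad}\,H$ is concentrated in degree $0$. Each $P\ot X$ is projective, maps onto $X$ and lies in degrees $\geq0$. The graded module $H$ is a direct summand of a sum of such modules, so $H_{<0}=0$. Finally $H_0$ is a Hopf subalgebra with $H_0t=\C t$ and $\ep(t)=1$, hence it is semisimple.

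\begin{thm}\label{main}
Let $Q$ be a principal quotient of a finite dimensional complex Hopf algebra $H$.
\begin{itemize}
\item[(a)] If $Q=R\# Q_0$ is coradically graded, there is a cocycle $\tau$ on $Q$, trivial on $Q_0$, such that $H^\tau$ is coradically graded. Its diagram is isomorphic to $R$ as a graded algebra and coalgebra, so that $H^\tau\cong R\# H_0$ with $H_0$ semisimple.
\item[(b)] If $Q$ is a cocycle deformation of a coradically graded Hopf algebra, then so is $H$. In particular the coradical of $H$ is a Hopf subalgebra.
\item[(c)] The conclusion of (b) holds whenever $Q$ is pointed with abelian group of grouplikes.
\end{itemize}
\end{thm}
{\bf Proof}: By Propositions \ref{twist} and \ref{positive}, $H^\tau$ is non-negatively graded with semisimple part $H_0$ of degree zero. So $H^\tau=R'\# H_0$, and the graded surjection $\varphi\pi$ maps $R'$ onto $R$. The element $t$ of the last proof is an integral of both $H_0$ and $Q_0$. Therefore
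$$\dim R'=\dim H^\tau t=\dim Qt=\dim R,$$
and $R'\cong R$. After undoing the rescaling of degrees, the primitive elements of $R'$ are those of degree $1$. Since $H_0$ is cosemisimple, $H^\tau$ is coradically graded. This proves (a).

For (b), choose a cocycle $\omega$ such that $Q^\omega$ is coradically graded and apply (a) to the principal quotient $H^\omega\to Q^\omega$. Cocycle deformation changes neither the coradical nor the set of Hopf subalgebras. For (c), a finite dimensional pointed complex Hopf algebra with abelian group is a cocycle deformation of its associated graded Hopf algebra \cite{an,agi}.

\begin{rem}
\rm
The theorem applies to every extension $K\to H\to Q$ with $K$ semisimple. Indeed, if $t_K$ is the idempotent integral of $K$, the kernel is $H(1-t_K)=(1-t_K)H$, so $t_K$ is central. In general, however, we do not assume that the coinvariants form a Hopf subalgebra.
\end{rem}

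\begin{rem}
\rm
Radford's algebras show that the cocycle in (a) is necessary. The hypothesis on the characteristic is necessary too. In characteristic $p$, the ground field is a principal quotient of the algebra of functions on any finite group. The coradical of this algebra is a Hopf subalgebra only if the Sylow $p$-subgroup is normal.
\end{rem}

\section{Representation type}

We order the representation types as finite, tame, wild, and we use two comparison results.

The first goes back to Bondarenko and Drozd \cite{bd}, see also \cite{pe}. Suppose that there are exact functors $\Phi:{\rm mod}\,\Lambda\to{\rm mod}\,\Lambda'$ and $\Psi:{\rm mod}\,\Lambda'\to{\rm mod}\,\Lambda$ such that each module $M$ is a direct summand of $\Psi\Phi M$. Then the type of $\Lambda$ is at most that of $\Lambda'$.

The second is due to Gabriel \cite{ga} and Geiss \cite{ge}: the type of an algebra is at most the type of any of its degenerations.

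\begin{pro}
If $Q$ is any principal quotient of $H$, the dual algebras $H^*$ and $Q^*$ have the same representation type.
\end{pro}
{\bf Proof}: We saw in the proof of Proposition \ref{lift} that the identity functors are direct summands of $\Ind\Res$ and of $\Res\Ind$. These two facts use only $\lambda$ and $e$, and not the grading.

\begin{thm}
If a principal quotient $Q$ of $H$ is coradically graded, then $H$ and $Q$ have the same representation type, namely that of the diagram $R$.
\end{thm}
{\bf Proof}: Let $A$ be a semisimple Hopf algebra and consider a bosonization $R\# A$. The normalized integral of $A^*$ gives an $R$-bimodule projection $R\# A\to R$. So the type of $R$ is at most that of $R\# A$; this is the bimodule complement argument applied to ${\sf u}_q^+(\mathfrak g)$ by Cibils \cite{ci}. Conversely, each $R\# A$-module is a direct summand of the module induced from its restriction to $R$ \cite{cf}. Hence $R$, $Q=R\# Q_0$ and $R\# H_0$ all have the same type.

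By Theorem \ref{main}(a), $H$ is a deformation of $R\# H_0$ by a cocycle which is trivial on $H_0$. Its product is therefore the graded product plus terms of lower degree, and $H$ degenerates to $R\# H_0$. So the type of $H$ is at most that of $Q$. The reverse inequality holds because $Q$ is a direct factor of $H$.

\end{document}
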